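\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\on}{\operatorname}
\newcommand{\ad}{\on{ad}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Cf}{\on{Cf}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\hft}{\hat{\mathfrak t}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\hff}{\hat{\mathfrak f}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Flat connections on moduli spaces of pointed curves]{Flat connections on moduli spaces of pointed curves and mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

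\begin{abstract}
We extend Enriquez's connection on the configuration space of $n$ points of a curve of genus $g\geq2$ to an explicit holomorphic flat connection on the moduli space of $n$-pointed curves, with values in the derivations of $\hft_{g,n}$. We determine its automorphy factors under the mapping class group, show that it has logarithmic poles along the Deligne--Mumford boundary, and compute the residues. We also obtain an explicit global extension of the single-valued connection of D'Hoker, Hidding and Schlotterer.
\end{abstract}

\maketitle

\section*{Introduction}

The prounipotent completion of the pure braid group of a closed surface of genus $g$ is governed by a graded Lie algebra $\ft_{g,n}$ (\cite{Bez}). Enriquez realized this formality isomorphism as the holonomy of an explicit holomorphic flat connection $\alpha$ on the configuration space $\Cf_n(C)$ of a curve $C$ (\cite{En}), in analogy with the Knizhnik--Zamolodchikov connection of \cite{Dr}. His connection has since been lifted to framed configurations, which yields associators in genus $g$ (\cite{Ta}), and its degenerations have been studied (\cite{BDKSS,Ic}). It has a single-valued, non-holomorphic counterpart $\cJ$, the DHS connection (\cite{DHS,DS}).

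Both $\alpha$ and $\cJ$ move the points on a fixed curve. In genus one, the holomorphic connection has a further component which moves the curve, and it is defined on the moduli space (\cite{CEE,LR}). For $g\geq2$, the problem of finding this component was taken up by D'Hoker, Enriquez, Schlotterer and Zerbini in \cite{DESZ2}. They extend $\cJ$ locally, in the holomorphic directions of the Teichm\"uller space. They leave open three problems: the global extension of $\cJ$ in these directions, its extension in all directions, and the extension of $\alpha$.

In this paper we construct global extensions of both connections in all directions, for all $g\geq2$ and $n\geq1$, and we continue the first one to the compactified moduli space. The extension of $\alpha$ has a short description. Regard $\alpha$ as a differential in one of its variables. Its square, read as a sum of cyclic words, is a quadratic differential, hence a $1$-form on the Teichm\"uller space. The connection form is the Hamiltonian derivation attached to one half of this square.

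Formality alone implies that some flat extension exists, since one can differentiate the holonomy; the work lies in computing the derivative. We owe this point of view to Kawazumi (\cite{Ka}). For the fundamental group of a once-punctured curve, and in a different, real analytic gauge, he expressed the derivative by a quadratic differential. The underlying local systems and their Hodge theory were studied by Hain (\cite{Ha}). Our variational computation is a universal form of the Hamiltonian theory of isomonodromy (\cite{Kr,LO}), written in Kontsevich's language of cyclic words (\cite{Ko}). The comparison of two connections by a gauge transformation and an automorphism follows an idea of \cite{DESZ1}. Our residue formula is a graded analogue of the formula of Kawazumi and Kuno for Dehn twists (\cite{KK}).

Section 1 recalls the connection $\alpha$, and Section 2 fixes notation on Teichm\"uller spaces and cyclic words. The main results, Theorems \ref{thm:T}--\ref{thm:DHS}, are stated in Section 3. The extension of $\alpha$ is constructed in Section 4 and computed in Section 5. Sections 6 and 7 treat its behavior under the mapping class group and at the boundary. Section 8 deals with the DHS connection.

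We do not prove that our connection specializes to the KZB connection on conformal blocks (\cite{Ber}), a relation which is anticipated in \cite{En,DESZ2}.

\section{Flat connections on configuration spaces}

Fix $g\geq2$ and $n\geq1$. The indices $a,b$ run over $[g]=\{1,\ldots,g\}$, and $i,j,k$ over $[n]$. The complex Lie algebra $\ft_{g,n}$ has generators $x_a^i$, $y_a^i$, $t_{ij}=t_{ji}$ ($i\neq j$) and relations, for distinct $i,j,k$,
\begin{gather*}
[x_a^i,x_b^j]=[y_a^i,y_b^j]=0,\qquad [x_a^i,y_b^j]=\delta_{ab}t_{ij},\qquad [x_a^k,t_{ij}]=[y_a^k,t_{ij}]=0,\\
\sum_a[x_a^i,y_a^i]+\sum_{j:j\neq i}t_{ij}=0.
\end{gather*}
We write $\hft$ for its pronilpotent completion. The word \emph{degree} refers to the grading in which the $x$'s have degree $0$ and the $y$'s and $t$'s have degree $1$. The part of degree $q$ is $\hft[q]$, and $\hft[\leq q]=\oplus_{q'\leq q}\hft[q']$. All morphisms and derivations are continuous. We set
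$$
\eta(x,y):=\frac{\ad x}{e^{\ad x}-1}(y).
$$

Let $S$ be a closed oriented surface of genus $g$ and let $s=(s_1,\ldots,s_n)\in\Cf_n(S)$. Set $P_{g,n}:=\pi_1(\Cf_n(S),s)$, loops being composed from right to left. Let $\fp$ be the complex Lie algebra of its prounipotent completion.

Fix a \emph{cut system}, that is, disjoint oriented simple closed curves $A_1,\ldots,A_g$ in $S-\{s_1,\ldots,s_n\}$ with connected complement in $S$. Cutting $S$ along them gives a planar surface $D$. It is a fundamental domain for a covering $\tilde S\to S$ whose group $F_g$ is free on generators $\gamma_a$, chosen so that
$$
\partial D=\sum_a(A_a-\gamma_aA_a).
$$
We view the $s_j$ as points of the interior $D^\circ$. If $C$ is $S$ with a complex structure, then $\tilde C$ denotes $\tilde S$ with the induced structure. Let $\chi:F_g^n\to\exp(\hft)$ send the $i$th copy of $\gamma_a$ to $e^{x_a^i}$.

Let $\alpha$ be a flat connection form on the preimage of $\Cf_n(C)$ in $\tilde C^n$, with $\gamma^*\alpha=\Ad\chi(\gamma)(\alpha)$. Its \emph{holonomy} is the morphism
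\begin{equation}\label{hol}
\Phi:P_{g,n}\to\exp(\hft),\qquad\Phi(\ell)=\chi(\gamma)^{-1}Y(\gamma s).
\end{equation}
Here $\ell$ lifts to a path from $s$ to $\gamma s$, along which one solves $dY=\alpha Y$, $Y(s)=1$.

\begin{theorem}[\cite{En}, Theorems 3 and 4]\label{thm:En}
There is an $\hft[1]$-valued meromorphic form $\alpha=\sum_i\alpha_i$ on $\tilde C^n$, where $\alpha_i$ is a multiple of $dz_i$ whose poles are simple and lie over the diagonals $z_i=z_j$, such that:

$\bullet$ $\gamma^*\alpha=\Ad\chi(\gamma)(\alpha)$ for $\gamma\in F_g^n$;

$\bullet$ if the $z_j$, $j\neq i$, are distinct points of $D^\circ$, then $\oint_{z_j}\alpha_i=t_{ij}$ and $\int_{A_a}\alpha_i=\eta(x_a^i,y_a^i)$;

$\bullet$ $d\alpha=\alpha\wedge\alpha=0$.

Its holonomy induces an isomorphism $\Phi:\fp\to\hft$.
\end{theorem}

Here $\oint_z$ is $2\pi\ii$ times the residue at $z$. The factors $2\pi\ii$ are placed as in \cite{Ta}, and our $\gamma_a$ are inverse to those of \cite{En,Ta}.

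The center of $\ft_{g,n}$ is trivial for $g\geq2$ (\cite{NTU}), so nothing is lost in replacing $\alpha$ by $\ad\alpha$. In the proofs, this fact is used only for the uniqueness statement of Theorem \ref{thm:M}.

\section{Teichm\"uller spaces and Hamiltonian derivations}

\subsection{Teichm\"uller spaces}

Let $\cT=\cT_{g,n}$ be the space of complex structures on $S$ modulo isotopies fixing the $s_j$. The fiber of $\cT\to\cT_g$ over $C$ is the universal cover of $\Cf_n(C)$.

Let $\Gamma$ be the mapping class group of $(S,\{s_1,\ldots,s_n\})$. The orbifold $\Gamma\backslash\cT$ is the moduli space $\cM_{g,[n]}$ of curves with $n$ unordered points. An element $\varphi\in\Gamma$ induces a permutation $\sigma_\varphi$ of the points, and an automorphism $\varphi_*$ of $P_{g,n}$ (apply $\varphi$ to the strands and relabel them).

Let $\nu=\nu(z)d\bar z\otimes\partial_z$ be a smooth Beltrami differential on $C$. For small real $\eps$, let $C_\eps$ be the curve whose $(1,0)$-forms are the multiples of $dz+\eps\nu(z)d\bar z$. A dot denotes $\partial/\partial\eps$ at $\eps=0$. The family $C_\eps$ defines a tangent vector to $\cT$, again denoted $\nu$. For $(1,0)$-forms $\beta,\beta'$, set
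$$
\langle\nu,\beta\beta'\rangle:=\int_C\nu\beta\wedge\beta',
$$
and define $\langle\bar\nu,\beta\beta'\rangle$ for $(0,1)$-forms in the same way. This pairing identifies the cotangent space of $\cT$ with $H^0(C,K_C^2(s))$, where $s$ also denotes the divisor $\sum_js_j$.

We always take $\nu$ with compact support in $D^\circ-\{s_1,\ldots,s_n\}$. Such $\nu$ give all tangent vectors, because a meromorphic quadratic differential which pairs to zero with all of them vanishes.

\subsection{Hamiltonian derivations}\label{sub:ham}

For $i\in[n]$, let $\fl_i$ be the completed free Lie algebra on the letters $x_a$, $y_a$ and $t_j$ ($j\neq i$), with degrees as above. Set
$$
t_i:=-\sum_a[x_a,y_a]-\sum_{j:j\neq i}t_j,\qquad\eta_a:=\eta(x_a,y_a).
$$
The $x_a,\eta_a,t_j$ ($j\neq i$) also generate $\fl_i$ freely. Let $\iota_i:\fl_i\to\hft$ send $x_a,y_a,t_j$ to $x_a^i,y_a^i,t_{ij}$. It factors through $\bar\fl_i:=\fl_i/(t_i)$.

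Let $R_i$ be the completed free associative algebra on the same letters, and let $u\mapsto|u|$ be its projection onto the completed space $|R_i|$ of cyclic words. The pairing $(u,v):=|uv|$ is symmetric and $\ad$-invariant.

For a letter $v$, the cyclic derivative $\partial_v:|R_i|\to R_i$ is defined by $\partial_v|w|=\sum_{w=w'vw''}w''w'$. We will use the following description. Adjoin a new letter $\xi$, and let $\delta_v$ be the derivation which sends $v$ to $\xi$ and kills the other letters. Then $\partial_vf$ is the only element of $R_i$ such that
\begin{equation}\label{cyc}
\delta_vf=(\xi,\partial_vf).
\end{equation}
By invariance, $\partial_v(u,u')\in\fl_i$ for $u,u'\in\fl_i$.

Let each $f_i$ be a sum of pairings of elements of $\fl_i$. We say that a derivation $\Delta$ of $\hft$ \emph{has Hamiltonians} $(f_i)_{i\in[n]}$ if
$$
\Delta(x_a^i)=\iota_i(\partial_{y_a}f_i),\qquad\Delta(y_a^i)=-\iota_i(\partial_{x_a}f_i)\qquad\text{for all }a,i.
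$$
These formulas determine $\Delta$. For arbitrary $f_i$ they need not be compatible with the relations of $\hft$.

\section{The main results}

\subsection{The connection on the Teichm\"uller space}

By Lemma \ref{lem:tw} below, there is a unique $\fl_i$-valued meromorphic differential $\kappa_i$ on $\tilde C$, whose poles are simple and lie over the $s_j$, such that
\begin{equation}\label{kappa}
\gamma_a^*\kappa_i=e^{\ad x_a}(\kappa_i),\qquad\int_{A_a}\kappa_i=\eta_a,\qquad\oint_{s_j}\kappa_i=t_j\quad(j\in[n]).
\end{equation}
It has degree $1$, and $\iota_i(\kappa_i)$ is $\alpha_i$ as a differential in $z_i$, with $z_j=s_j$ for $j\neq i$.

For a word $w=a_1\ldots a_p$, put $\ad_w:=\ad x_{a_1}\cdots\ad x_{a_p}$ and $\ad_w^*:=(-1)^p\ad x_{a_p}\cdots\ad x_{a_1}$. Then
$$
\kappa_i=\sum_{w,v}k_{w,v}\ad_w(v),
$$
where $v$ runs over the $y_b$ and the $t_j$, $j\neq i$. The coefficients are the kernels of \cite{En}, Section 4: in the notation used there, $k_{w,y_b}=\omega_{wb}^{\underline zs_i}$ and $k_{w,t_j}=\psi_w^{\underline zs_is_j}$. By invariance of the pairing,
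$$
H_i:=\tfrac12(\kappa_i,\kappa_i)
$$
is a single-valued meromorphic quadratic differential on $C$.

\begin{theorem}\label{thm:T}
There is a holomorphic $1$-form $\Theta$ on $\cT$, with values in $\on{Der}(\hft)$, such that $\Theta(\nu)$ has Hamiltonians $\langle\nu,H_i\rangle$. Explicitly,
\begin{equation}\label{Theta}
\begin{aligned}
\Theta(x_a^i)&=\sum_wk_{w,y_a}\,\iota_i\big(\ad_w^*(\kappa_i)\big),\\
\Theta(y_a^i)&=-\sum_{w,w',v}k_{waw',v}\,\iota_i\big([\ad_{w'}(v),\ad_w^*(\kappa_i)]\big),
\end{aligned}
\end{equation}
the right sides being quadratic differentials with at most simple poles, at the $s_j$. Moreover:

(a) $\Theta$ is homogeneous of degree $1$, and $d\Theta=\Theta\wedge\Theta=0$;

(b) the restriction of $\Theta$ to each fiber of $\cT\to\cT_g$ is $\ad\alpha$;

(c) the formality isomorphisms $\Phi_m:\fp\to\hft$, $m\in\cT$, satisfy $d\Phi=\Theta\circ\Phi$.
\end{theorem}

For example, the first term of $\Theta(x_a^i)$ is $\sum_b\omega_a\omega_b\,y_b^i$, where the $\omega_a$ are the holomorphic differentials with $\int_{A_a}\omega_b=\delta_{ab}$. At this order, (c) is Rauch's formula $d\tau_{ab}=-\omega_a\omega_b$ for the period matrix.

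\subsection{The connection on the moduli space}

\begin{theorem}\label{thm:M}
There is a holomorphic cocycle $U_\varphi:\cT\to\on{Aut}(\hft)$, $\varphi\in\Gamma$, given on generators by (\ref{U}) below, which preserves each $\hft[\leq q]$ and satisfies
$$
\varphi^*\Theta=dU_\varphi\,U_\varphi^{-1}+U_\varphi\Theta U_\varphi^{-1}.
$$
Thus $d-\Theta$ descends to a holomorphic flat connection $\nabla$ on the bundle of filtered Lie algebras $\cV:=\Gamma\backslash(\cT\times\hft)$ over $\cM_{g,[n]}$. Moreover:

(a) the pull-back of $(\cV,\nabla)$ to each $\Cf_n(C)$ is the adjoint bundle with connection defined by $(\chi,\alpha)$;

(b) $\nabla$ is the only flat connection by derivations on $\cV$ with these pull-backs;

(c) under $\Phi_m$, the monodromy of $\nabla$ is the natural action of $\Gamma$ on $\fp$.
\end{theorem}

In particular, this action is expressed by $U_\varphi$ and iterated integrals of the forms (\ref{Theta}).

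\subsection{The connection at the boundary}

Let $C_0$ be a stable $n$-pointed curve of genus $g$, and let the polydisc $B$ be the base of its universal deformation. Near the $l$th node, the family has the form $uv=q_l$. Let $B^*\subset B$ be the complement of the divisors $q_l=0$.

We will see that a smooth fiber can be identified with $(S,s)$ so that all the vanishing cycles $c_l$ lie in $D^\circ$. Then $c_l$ divides $D$ into two parts; let $D_l$ be one of them. Set
\begin{equation}\label{rho}
\rho_{i,l}:=\sum_{s_j\in D_l}t_j-\sum_{A_a\subset\partial D_l}\eta_a+\sum_{\gamma_aA_a\subset\partial D_l}e^{\ad x_a}(\eta_a)\in\fl_i.
\end{equation}

\begin{theorem}\label{thm:B}
The form $\Theta$ descends to $B^*$ and has logarithmic poles on $B$. Its residue along $q_l=0$ is the constant derivation with Hamiltonians
$$
-\frac1{4\pi\ii}(\rho_{i,l},\rho_{i,l}).
$$
Consequently $\cV$ and its filtration extend to $\overline\cM_{g,[n]}$, and $\nabla$ extends with logarithmic poles and pronilpotent residues. This extension is Deligne's canonical extension, and its finite-dimensional nilpotent quotients are algebraic.
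\end{theorem}

\subsection{The single-valued connection}

Let $\varpi_a$ be the antiholomorphic differentials with $\int_C\varpi_a\wedge\omega_b=\delta_{ab}$. Let $\varpi_a^+$ be the holomorphic differential with the same $A$-periods as $\varpi_a$.

There is a unique $\fl_i$-valued current $J_i=J_i^++J_i^-$ on $C$, with $J_i^+$ of type $(1,0)$, such that
\begin{equation}\label{J}
J_i^-=\sum_a\varpi_ax_a,\qquad\int_C\varpi_a\wedge J_i^+=y_a,\qquad dJ_i-J_i\wedge J_i=\sum_jt_j\delta_{s_j}.
\end{equation}
Indeed, by induction on the number of letters $x$, these are $\bar\partial$-equations for $J_i^+$, and their solvability condition is the definition of $t_i$. The form $J_i^+$ has degree $1$. The second condition allows us to write
$$
J_i^+=\sum_a\omega_ay_a+\partial G_i,
$$
where $G_i$ is smooth off the $s_j$.

Up to a rescaling of the generators, the $\iota_i(J_i)$ are the components of the DHS connection $\cJ$ on $\Cf_n(C)$, in the same way as the $\iota_i(\kappa_i)$ are those of $\alpha$ (\cite{DHS,DS}). We use from \cite{DS} that $d-\cJ$ is flat. Set
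$$
H_i^+:=\tfrac12(J_i^+,J_i^+)+\sum_{a,b}\varpi_a^+\omega_b\,(x_a,y_b),\qquad
H_i^-:=\tfrac12(J_i^-,J_i^-)-(J_i^-,\bar\partial G_i),
$$
where differentials are multiplied symmetrically.

\begin{theorem}\label{thm:DHS}
There is a smooth $1$-form $\Theta'$ on $\cT$, with values in $\on{Der}(\hft)$, such that $\Theta'(\nu)$ has Hamiltonians $\langle\nu,H_i^+\rangle+\langle\bar\nu,H_i^-\rangle$. The connection $d-\Theta'$ is flat, it restricts to $d-\ad\cJ$ on the fibers of $\cT\to\cT_g$, and it is gauge equivalent to $d-\Theta$. It descends to $\cM_{g,[n]}$, with automorphy factors in $\on{GL}_g(\CC)\times S_n$.
\end{theorem}

\section{The construction of $\Theta$}

\subsection{Twisted differentials}

In this subsection, $C$ may also be a nodal curve obtained by contracting disjoint simple closed curves in $D^\circ-\{s_1,\ldots,s_n\}$. Then $\tilde C$ is obtained by contracting their translates, and $K_C$ is the dualizing sheaf.

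\begin{lemma}\label{lem:tw}
Let $\fn$ be a finitely generated pronilpotent Lie algebra, let $\xi_1,\ldots,\xi_g\in\fn$, and fix $i\in[n]$. Consider the $\fn$-valued differentials $\beta$ on $\tilde C$, with at most simple poles over the $s_j$ and regular elsewhere, such that $\gamma_a^*\beta=e^{\ad\xi_a}(\beta)$. The map
$$
\beta\mapsto\Big(\big(\textstyle\int_{A_a}\beta\big)_{a},\ \big(\oint_{s_j}\beta\big)_{j\neq i}\Big)
$$
is a bijection from this space to $\fn^{g+n-1}$. Its inverse is holomorphic in holomorphic families of such curves. One has $\sum_j\oint_{s_j}\beta=\sum_a(1-e^{\ad\xi_a})\int_{A_a}\beta$.
\end{lemma}

\begin{proof}
The last identity is the residue theorem on $D$.

We first show that a section $\beta$ of $K_C$ with zero $A$-periods vanishes. Each contracted curve separates $D$. The residues of $\beta$ at the nodes are therefore combinations of $A$-periods, hence zero. So $\beta$ is holomorphic on the normalization of $D$, whose components are planar, and it has a primitive $f$ there. Since $\gamma_a^*f-f$ is constant on $A_a$, Stokes' formula gives $\int\beta\wedge\bar\beta=0$, so $\beta=0$.

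Now let $\beta$ be in the kernel of the map. Its leading term for the lower central series of $\fn$ is a differential on $C$ with zero $A$-periods, whose only possible pole is a simple one at $s_i$. It then has no pole, so it vanishes. This proves injectivity.

For the rest we may assume $\dim\fn<\infty$. Our space is $H^0(C,K_C(s)\otimes\mathcal E)$, where $\mathcal E$ is an iterated extension of trivial bundles, of rank $\dim\fn$. As $H^1(C,K_C(s))=0$, we get $H^1(C,K_C(s)\otimes\mathcal E)=0$, and the space has dimension $(g+n-1)\dim\fn$. The map is thus bijective. In a family, the vanishing of $H^1$ shows that these spaces form a holomorphic vector bundle, and the map is an isomorphism of vector bundles.
\end{proof}

This gives (\ref{kappa}), as $(e^{\ad x_a}-1)\eta_a=[x_a,y_a]$. It also shows that $\iota_i(\kappa_i)=\alpha_i$. Finally, $\kappa_i$ is unchanged by an isotopy of the cut system in the complement of the $s_j$.

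\subsection{The holonomy as a function on $\cT$}

Let $\Pi_i$ be the fundamental group of $S-\{s_j\,|\,j\neq i\}$, based at $s_i$. It maps to $P_{g,n}$ by moving the $i$th point only. We also write $\chi$ for the morphism $F_g\to\exp(\fl_i)$, $\gamma_a\mapsto e^{x_a}$. The image of $\kappa_i$ in $\bar\fl_i$ is regular over $s_i$, so (\ref{hol}) defines its holonomy $\Phi_i:\Pi_i\to\exp(\bar\fl_i)$. We have
\begin{equation}\label{slice}
\Phi(\ell)=\iota_i\Phi_i(\ell)\qquad(\ell\in\Pi_i).
\end{equation}

\begin{lemma}\label{lem:gen}
The elements $\log\Phi_i(\ell)$ generate $\bar\fl_i$ topologically. The isomorphism $\Phi$ depends only on the point $m\in\cT$, and it is holomorphic in $m$.
\end{lemma}

\begin{proof}
In the abelianization of $\bar\fl_i$, a loop around $s_j$ gives $t_j$ and a loop homotopic to $A_a$ gives $y_a$. A loop lifting to a path from $s_i$ to $\gamma_as_i$ gives $-x_a$ modulo the $y$'s and $t$'s. This proves the first claim.

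The $\iota_i(\fl_i)$ generate $\hft$. By (\ref{slice}) and Theorem \ref{thm:En}, the logarithms of the elements of the $\Pi_i$ therefore generate $\fp$, and $\Phi$ is determined by the $\Phi_i$. These are invariant under isotopies. They are holomorphic in $m$, being given by iterated integrals of holomorphic families of differentials between holomorphic sections.
\end{proof}

We \emph{define}
$$
\Theta:=d\Phi\circ\Phi^{-1}.
$$
This is a holomorphic $1$-form with values in $\on{Der}(\hft)$. It satisfies $d\Theta=\Theta\wedge\Theta$ and Theorem \ref{thm:T}(c).

To move along a fiber of $\cT\to\cT_g$ is to move the points and the cut system together by an isotopy of $C$. By Lemma \ref{lem:tw} and analytic continuation, this does not change $\alpha$. It only replaces the base point $s$ of the holonomy by the new configuration $z\in\tilde C^n$. Along the fiber, we thus have
\begin{equation}\label{fiber}
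\Phi_z=\Ad Y(z)\circ\Phi_s,\qquad dY=\alpha Y,\quad Y(s)=1.
\end{equation}
Hence $\Theta$ restricts to $\ad(dY\,Y^{-1})=\ad\alpha$, which is Theorem \ref{thm:T}(b).

\section{The variation of the holonomy}

Fix $i$ and $\nu$, and write $\kappa,H,\fl$ for $\kappa_i,H_i,\fl_i$. By Lemma \ref{lem:tw}, the differentials $\kappa$ of the curves $C_\eps$ form a smooth family of closed forms on $\tilde S$ minus the poles.

Near the poles, the complex structure and the residues do not depend on $\eps$. So $\dot\kappa$ is a smooth closed form on all of $\tilde S$, holomorphic near the poles of $\kappa$. Its $(0,1)$-part is $\nu\kappa$. Its periods along the translates of the $A_a$ vanish, and these curves generate $H_1(\tilde S)$. Therefore
$$
\dot\kappa=dM,\qquad M(s_i)=0,\qquad\bar\partial M=\nu\kappa,
$$
for a unique smooth function $M:\tilde S\to\fl$. Since $\gamma^*\dot\kappa=\Ad\chi(\gamma)(\dot\kappa)$, we have
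\begin{equation}\label{M}
\gamma^*M=\Ad\chi(\gamma)(M)+c_\gamma,\qquad c_\gamma:=M(\gamma s_i).
\end{equation}

The form $[\kappa,M]$ has type $(1,0)$. It is closed, because $[\kappa(z),\nu(z)\kappa(z)]=0$ pointwise. So it is meromorphic, with simple poles. Define a derivation $\theta$ of $\fl$ by
\begin{equation}\label{theta}
\theta(e^{x_a})e^{-x_a}=-c_{\gamma_a},\qquad\theta(\eta_a)=\int_{A_a}[\kappa,M],\qquad\theta(t_j)=[t_j,M(s_j)]\quad(j\neq i).
\end{equation}
The first equation determines $\theta(x_a)$, as its left side is $\frac{e^{\ad x_a}-1}{\ad x_a}(\theta x_a)$. The maps $\gamma\mapsto c_\gamma$ and $\gamma\mapsto\theta(\chi(\gamma))\chi(\gamma)^{-1}$ are both $1$-cocycles for $\Ad\chi$. Hence
\begin{equation}\label{cocycle}
\theta(\chi(\gamma))\chi(\gamma)^{-1}=-c_\gamma\qquad\text{for all }\gamma\in F_g.
\end{equation}

\begin{proposition}\label{prop:var}
One has $\theta(t_i)=0$ and
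\begin{equation}\label{lax}
\dot\kappa-\theta(\kappa)=dM-[\kappa,M].
\end{equation}
Moreover $\dot\Phi_i=\theta\circ\Phi_i$ and $\Theta(\nu)\circ\iota_i=\iota_i\circ\theta$.
\end{proposition}

\begin{proof}
Put $E:=e^{\ad x_a}$ and $c:=c_{\gamma_a}$. By (\ref{theta}) and (\ref{M}),
$$
\gamma_a^*\theta(\kappa)=E\theta(\kappa)-[c,E\kappa],\qquad\gamma_a^*[\kappa,M]=E[\kappa,M]-[c,E\kappa].
$$
So $\theta(\kappa)-[\kappa,M]$ lies in the space of Lemma \ref{lem:tw}, with $\xi_a=x_a$. By (\ref{theta}), its $A$-periods and its residues at the $s_j$, $j\neq i$, vanish. It is therefore zero, which proves (\ref{lax}). Taking the residue at $s_i$ gives $\theta(t_i)=[t_i,M(s_i)]=0$.

We now work in $\bar\fl_i$. Let $dY=\kappa Y$ and $Y(s_i)=1$ along a path. Then
$$
d\big(Y^{-1}(\dot Y-\theta Y)\big)=Y^{-1}(\dot\kappa-\theta\kappa)Y=d(Y^{-1}MY).
$$
Both functions vanish at $s_i$, so $\dot Y=\theta Y+MY$. Evaluate this at the endpoint $\gamma s_i$. By (\ref{cocycle}), $\theta(\chi(\gamma)^{-1})=\chi(\gamma)^{-1}c_\gamma$, and so
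$$
\dot\Phi_i(\ell)=\chi(\gamma)^{-1}(\theta Y+c_\gamma Y)=\theta\big(\chi(\gamma)^{-1}Y\big)=\theta\Phi_i(\ell).
$$
By (\ref{slice}), the derivations $\Theta(\nu)\circ\iota_i$ and $\iota_i\circ\theta$ from $\bar\fl_i$ to $\hft$ agree on the $\log\Phi_i(\ell)$. They are equal by Lemma \ref{lem:gen}.
\end{proof}

\begin{proposition}\label{prop:ham}
One has $\theta(x_a)=\partial_{y_a}\langle\nu,H\rangle$ and $\theta(y_a)=-\partial_{x_a}\langle\nu,H\rangle$.
\end{proposition}

\begin{proof}
Adjoin the letter $\xi$ of Subsection \ref{sub:ham}, with $\theta(\xi)=0$. Let $\delta$ be one of the $\delta_{x_b},\delta_{y_b}$. By (\ref{cyc}), it is enough to show that
\begin{equation}\label{sympl}
\delta\langle\nu,H\rangle=\sum_a\big((\theta x_a,\delta y_a)-(\theta y_a,\delta x_a)\big).
\end{equation}

The form $\delta\kappa$ is meromorphic, so $d(M,\delta\kappa)=(\nu\kappa\wedge\delta\kappa)$. The integral of this over $D$ is $\delta\langle\nu,H\rangle$. In Stokes' formula, the point $s_j$ contributes $-(M(s_j),\delta t_j)$. This is zero, since $\delta t_j=0$ for $j\neq i$ and $M(s_i)=0$. Hence
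\begin{equation}\label{stokes}
\delta\langle\nu,H\rangle=-\sum_a\int_{A_a}(\gamma_a^*-1)(M,\delta\kappa).
\end{equation}

Fix $a$ and omit it from $x_a,y_a,\eta_a$. For a derivation $\Delta$, put $\Delta^\flat:=e^{-x}\Delta(e^x)$. Then
$$
\gamma_a^*M=e^{\ad x}(M-\theta^\flat),\qquad\gamma_a^*\delta\kappa=e^{\ad x}(\delta\kappa+[\delta^\flat,\kappa]).
$$
By invariance of the pairing,
$$
(\gamma_a^*-1)(M,\delta\kappa)=(\delta^\flat,[\kappa,M])-(\theta^\flat,\delta\kappa)-([\theta^\flat,\delta^\flat],\kappa).
$$
By (\ref{theta}), the integral of this form along $A_a$ is
\begin{equation}\label{dlambda}
(\theta\eta,\delta^\flat)-(\delta\eta,\theta^\flat)-(\eta,[\theta^\flat,\delta^\flat]).
\end{equation}

Set $\lambda(\Delta):=(\eta,\Delta^\flat)$. Since $\theta(\delta^\flat)-\delta(\theta^\flat)=[\theta,\delta]^\flat-[\theta^\flat,\delta^\flat]$, the expression (\ref{dlambda}) equals $\theta\lambda(\delta)-\delta\lambda(\theta)-\lambda([\theta,\delta])$. On the other hand $\Delta^\flat=\frac{1-e^{-\ad x}}{\ad x}(\Delta x)$, and $\ad x$ is antisymmetric for the pairing. So
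$$
\lambda(\Delta)=\Big(\frac{e^{\ad x}-1}{\ad x}(\eta),\Delta x\Big)=(y,\Delta x).
$$
It follows that (\ref{dlambda}) equals $(\theta y,\delta x)-(\delta y,\theta x)$. Substituting in (\ref{stokes}) gives (\ref{sympl}).
\end{proof}

\noindent{\em End of proof of Theorem \ref{thm:T}.} By Propositions \ref{prop:var} and \ref{prop:ham}, $\Theta(\nu)$ has Hamiltonians $\langle\nu,H_i\rangle$. Formulas (\ref{Theta}) follow from $\delta H_i=(\delta\kappa_i,\kappa_i)$ and from
$$
(\ad_w(\xi),\kappa_i)=(\xi,\ad_w^*\kappa_i),\qquad(\ad_w[\xi,V],\kappa_i)=(\xi,[V,\ad_w^*\kappa_i]).
$$
The coefficients of the left sides of (\ref{Theta}) are cotangent vectors, so they lie in $H^0(C,K_C^2(s))$. The two sides have the same pairing with every $\nu$, so they coincide as meromorphic quadratic differentials. This proves the claim on the poles.

As $H_i$ has degree $2$, the form $\Theta$ has degree $1$. The two sides of $d\Theta=\Theta\wedge\Theta$ then have degrees $1$ and $2$, so both vanish.
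\hfill\qed

\section{Modular behavior of $\Theta$}

Fix $i$. Let $\hat C$ be the universal cover of $C$ and $\Pi$ its group. Let $\hat s_i\in\hat C$ lie over $s_i\in\tilde C$. We pull $\kappa=\kappa_i$ and $\chi$ back to $\hat C$ and $\Pi$. Let $\hff:=\fl_i[0]$ be the completed free Lie algebra on the $x_a$. Gauge transformations are written $h\cdot\beta:=dh\,h^{-1}+h\beta h^{-1}$.

\begin{lemma}\label{lem:comp}
Let $\chi':\Pi\to\exp(\hff)$ be a morphism. Let $\kappa'$ be an $\fl_i[1]$-valued meromorphic differential on $\hat C$, whose poles are simple and lie over the $s_j$, such that $\gamma^*\kappa'=\Ad\chi'(\gamma)(\kappa')$ and $\oint_{\hat s_i}\kappa'=t_i$.

(a) There is a unique pair $(u,h)$, consisting of an endomorphism $u$ of $\hff$ and a holomorphic map $h:\hat C\to\exp(\hff)$, such that
$$
h(\hat s_i)=1,\qquad h(\gamma z)=u(\chi(\gamma))\,h(z)\,\chi'(\gamma)^{-1}\quad(\gamma\in\Pi).
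$$

(b) The form $h\cdot\kappa'$ descends to $\tilde C$. It equals $\psi(\kappa)$, where $\psi$ is the endomorphism of $\fl_i$ given by
$$
\psi(x_a)=u(x_a),\qquad\psi(\eta_a)=\int_{A_a}h\cdot\kappa',\qquad\psi(t_j)=\oint_{s_j}h\cdot\kappa'\quad(j\neq i).
$$

(c) One has $\psi(t_i)=t_i$, and the holonomy $\Pi_i\to\exp(\bar\fl_i)$ of $(\chi',\kappa')$ is $\psi\circ\Phi_i$.
\end{lemma}

\begin{proof}
(a) Let $\hff_d$ be the span of the Lie words of length $d$. Suppose that the equations hold modulo words of length $\geq d$. The component $e_\gamma(z)$ of length $d$ of
$$
\log\big(h(\gamma z)^{-1}u(\chi(\gamma))h(z)\chi'(\gamma)^{-1}\big)
$$
is a $1$-cocycle of $\Pi$ with values in $\cO(\hat C)\otimes\hff_d$. Add $v_a\in\hff_d$ to $u(x_a)$, and multiply $h$ by $e^f$, with $f\in\cO(\hat C)\otimes\hff_d$. This adds $v(\gamma)+f(z)-f(\gamma z)$ to $e_\gamma(z)$, where $v:\Pi\to F_g\to\hff_d$ is the morphism $\gamma_a\mapsto v_a$.

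In $H^1(C,\CC)$, the classes with zero $A$-periods form a complement to $H^0(C,K_C)$. So the map
$$
\on{Hom}(F_g,\CC)\to H^1(C,\cO)=H^1(\Pi,\cO(\hat C))
$$
is bijective. Exactly one pair $(v,f)$ with $f(\hat s_i)=0$ therefore cancels $e_\gamma$, and (a) follows by induction on $d$.

(b) By (a), $\gamma^*(h\cdot\kappa')=\Ad u(\chi(\gamma))(h\cdot\kappa')$, so this form descends to $\tilde C$. It and $\psi(\kappa)$ lie in the space of Lemma \ref{lem:tw}, with $\xi_a=u(x_a)$. They have the same periods and the same residues at the $s_j$, $j\neq i$, so they are equal.

(c) The residue at $s_i$ gives $\psi(t_i)=t_i$. Let $Y,Y'$ be the solutions for $\kappa,\kappa'$ which equal $1$ at $\hat s_i$. Then $hY'=\psi(Y)$ by (b). At $\gamma\hat s_i$, this reads $\chi'(\gamma)^{-1}Y'=\psi(\chi(\gamma)^{-1}Y)$.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm:M}.} Set
$$
U_\varphi(m):=\Phi_{\varphi m}\circ\varphi_*\circ\Phi_m^{-1}.
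$$
This is a holomorphic cocycle. The transformation law of $\Theta$ follows from $\Theta=d\Phi\circ\Phi^{-1}$. The flat sections of $d-\Theta$ are the maps $m\mapsto\Phi_m(p)$, $p\in\fp$, which gives (c).

By transport of structure, $\Phi_{\varphi m}\circ\varphi_*=\sigma_\varphi\circ\Phi'_m$. Here $\Phi'_m$ is the holonomy attached to the cut system $(\varphi^{-1}A_a)$, and $S_n$ acts on $\hft$ by permuting indices. Apply Lemma \ref{lem:comp} to the data $(\chi',\kappa_i')$ of this cut system, and let $u_i,h_i,\psi_i$ be the result. Part (c) of that lemma, (\ref{slice}) and Lemma \ref{lem:gen} give $U_\varphi\circ\iota_i=\sigma_\varphi\circ\iota_i\circ\psi_i$. In other words,
\begin{equation}\label{U}
\begin{aligned}
U_\varphi(x_a^i)&=\sigma_\varphi\iota_i\big(u_i(x_a)\big),\\
U_\varphi(y_a^i)&=\sigma_\varphi\iota_i\Big(\frac{e^{\ad u_i(x_a)}-1}{\ad u_i(x_a)}\int_{A_a}\big(dh_i\,h_i^{-1}+h_i\kappa_i'h_i^{-1}\big)\Big).
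\end{aligned}
\end{equation}
These elements lie in $\hft[0]$ and $\hft[\leq1]$ respectively. So $U_\varphi$ preserves the filtration.

Along a fiber of $\cT\to\cT_g$, the map $\Phi$ is the holonomy of $\alpha$ based at $z\in\tilde C^n$, as in (\ref{fiber}). The holonomies based at $z$ and at $\gamma z$ differ by $\Ad\chi(\gamma)$. The automorphy factors of the subgroup $P_{g,n}\subset\Gamma$, which is the deck group of the fiber, are therefore the $\Ad\chi(\gamma)$. With Theorem \ref{thm:T}(b), this proves (a).

For (b), pull a second connection back to $\cT$ and write it as $d-E$ in the frame $\Phi$. The $\on{Der}(\fp)$-valued form $E$ vanishes on vertical vectors. For a tangent vector $v$ to $\cT_g$, it thus defines a function $E(v)$ on the corresponding fiber, and this function is constant by flatness. The group $P_{g,n}$ preserves the fiber and acts on $\fp$ by inner automorphisms. So $E(v)$ commutes with all inner derivations, which means that it takes values in the center of $\fp$. Hence $E=0$.
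\hfill\qed

\section{Behavior of $\Theta$ at the boundary}

\noindent{\em Proof of Theorem \ref{thm:B}.} Complete the vanishing cycles to a pants decomposition of a smooth fiber minus its marked points. The dual graph has first Betti number $g$. The $g$ curves outside a spanning tree, pushed off themselves, form a cut system disjoint from the $c_l$. Any two cut systems are related by a diffeomorphism fixing the marked points. We may thus identify the fiber with $(S,s)$ so that this system is $(A_a)$.

The group $\pi_1(B^*)$ acts by the Dehn twists along the $c_l$. These fix the $A_a$, so their factors $U_\varphi$ are trivial. Hence $\cV$ is trivialized over $B^*$, and $\Theta$ descends to $B^*$.

Let $p:\mathcal C\to B$ be the family. We use the Kodaira--Spencer isomorphism (see \cite{ACG}, Chapters XI and XIII)
\begin{equation}\label{KS}
p_*K_{\mathcal C/B}^2(s)\simeq\Omega^1_B\big(\log(B-B^*)\big),
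\end{equation}
which extends the identification of Section 2. Suppose that a section $Q$ equals $Q_0(du/u)^2$ at the $l$th node. Then the corresponding form has residue $-2\pi\ii\,Q_0$ along $q_l=0$.

To check this constant, put $w=\log u$ on the neck. Deform $w$ to $w+\eps f(\on{Re}w)$, where $f=0$ near the end $|u|=1$ and $f=1$ near the other end. This replaces $q_l$ by $e^\eps q_l$. The Beltrami coefficient is $f'/2$, and its pairing with $dw^2$ is $-2\pi\ii$.

Lemma \ref{lem:tw} applies to all the fibers of $p$, so $\kappa_i$ extends holomorphically over $B$. The coefficients of the right sides of (\ref{Theta}) are then holomorphic sections of $p_*K_{\mathcal C/B}^2(2s)$. Their double poles vanish over $B^*$, hence over $B$. By (\ref{KS}), $\Theta$ has logarithmic poles.

Orient $c_l$ as part of $\partial D_l$. The residue theorem on $D_l$ gives $\int_{c_l}\kappa_i=\rho_{i,l}$. At the node, $\kappa_i$ is therefore $\pm\frac{\rho_{i,l}}{2\pi\ii}\frac{du}u$, and $H_i$ has $Q_0=\frac12(\rho_{i,l},\rho_{i,l})/(2\pi\ii)^2$. This gives the residue formula.

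The residues have degree $1$, so they are nilpotent on each quotient of $\hft$ by a term of its lower central series. A flat bundle has a unique logarithmic extension with nilpotent residues (\cite{De}). The local extensions $B\times\hft$ therefore glue to the canonical extension over $\overline\cM_{g,[n]}$. The filtration is constant in each of them, so it extends by subbundles. Algebraicity follows from GAGA.
\hfill\qed

\section{The extension of the DHS connection}

\noindent{\em Proof of Theorem \ref{thm:DHS}.} Fix $i$ and write $J=J_i$, $G=G_i$.

\emph{Comparison with $\kappa$.} The form $J^-$ is flat. Let $h_0:\hat C\to\exp(\hff)$ solve $dh_0=J^-h_0$, $h_0(\hat s_i)=1$. Then $\gamma^*h_0=h_0\chi'(\gamma)^{-1}$ for a morphism $\chi':\Pi\to\exp(\hff)$. By (\ref{J}), the form $\kappa':=h_0^{-1}\cdot J=h_0^{-1}J^+h_0$ is meromorphic and satisfies the hypotheses of Lemma \ref{lem:comp}. Let $u,h,\psi$ be given by that lemma, and put $k:=h_0h^{-1}$. Then $k$ is smooth, and
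\begin{equation}\label{gauge}
J=k\cdot\psi(\kappa),\qquad k(\hat s_i)=1,\qquad\gamma^*k=k\,\psi(\chi(\gamma))^{-1}.
\end{equation}
These objects depend smoothly on the complex structure, since each inductive step in their construction is a uniquely solvable $\bar\partial$-problem depending smoothly on it.

The abelianization of $\chi'$ is $\gamma\mapsto-\sum_ax_a\int_\gamma\varpi_a$, and the $\varpi_a$ form a basis of $H^1(C,\cO)$. So $u$ is invertible. In the abelianization of $\fl_i$, the map $\psi$ fixes the $t_j$, and it fixes the $y_a$ modulo the $x$'s and $t$'s. So $\psi$ is an automorphism.

Let $\Phi':\fp\to\hft$ be induced by the holonomy of $\cJ$. On $\Pi_i$, this holonomy is $\iota_i\circ\psi\circ\Phi_i$. By Lemma \ref{lem:gen}, $\Phi'$ is smooth in $m\in\cT$ and surjective. It is then bijective, as $\fp\simeq\hft$ and the quotients by the lower central series are finite-dimensional. Define
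$$
\Theta':=d\Phi'\circ\Phi'^{-1}.
$$
This form is flat, and it is the gauge transform of $\Theta$ by $\Phi'\circ\Phi^{-1}$. It restricts to $\ad\cJ$ on the fibers, as in (\ref{fiber}).

A change of cut system replaces $(\omega_a)$ by $(\sum_bL_{ab}\omega_b)$, with $L\in\on{GL}_g(\CC)$. By uniqueness in (\ref{J}), it transforms $\cJ$ by the automorphism
$$
x_b^i\mapsto\sum_a(L^{-1})_{ba}x_a^i,\qquad y_b^i\mapsto\sum_aL_{ab}y_a^i.
$$
The factors $\Phi'_{\varphi m}\circ\varphi_*\circ\Phi'^{-1}_m$ thus lie in $\on{GL}_g(\CC)\times S_n$. It remains to compute $\Theta'$.

\emph{The variation of $J$.} Let $\theta$ and $M$ be as in Section 5, and put $\theta':=\dot\psi\psi^{-1}+\psi\theta\psi^{-1}$. Then $\theta'(t_i)=0$, and $\Theta'(\nu)\circ\iota_i=\iota_i\circ\theta'$ by Proposition \ref{prop:var} and Lemma \ref{lem:gen}.

For any family $f$, one has $(\partial_\eps-\theta')\psi(f)=\psi(\dot f-\theta f)$. Applying $\partial_\eps-\theta'$ to (\ref{gauge}) and using (\ref{lax}), we obtain
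\begin{equation}\label{lax2}
\dot J-\theta'J=dM'-[J,M'],\qquad M':=(\dot k-\theta'k)k^{-1}+k\psi(M)k^{-1}.
\end{equation}
By (\ref{M}), (\ref{cocycle}) and (\ref{gauge}), $\gamma^*$ changes the two terms of $M'$ by the opposite amounts $\mp k\,\psi(\chi(\gamma)^{-1}c_\gamma\chi(\gamma))\,k^{-1}$. So $M'$ is a smooth function on $C$, and $M'(s_i)=0$.

Let $\delta$ be one of the $\delta_{x_b},\delta_{y_b}$. Off the $s_j$, flatness gives $d\delta J=J\wedge\delta J+\delta J\wedge J$. Hence
$$
((dM'-[J,M'])\wedge\delta J)=d(M',\delta J).
$$
The integral of this form over $C$ is $-\sum_j(M'(s_j),\delta t_j)=0$. From (\ref{lax2}) and the first two equations of (\ref{J}), we get
\begin{equation}\label{sympl2}
\int_C(\dot J\wedge\delta J)=\int_C(\theta'J\wedge\delta J)=\sum_a\big((\theta'x_a,\delta y_a)-(\theta'y_a,\delta x_a)\big).
\end{equation}
These integrals converge, since the $(0,1)$-parts are smooth and the $(1,0)$-parts are $O(|z-s_j|^{-1})$.

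\emph{The Hamiltonian.} The $(0,1)$-part of $\dot J^+$ is $\nu J^+$, and the $(1,0)$-part of $\dot J^-$ is $\bar\nu J^-$. Differentiating $\int_C\varpi_a\wedge J^+=y_a$ gives $\int_C(\dot J^+\wedge\delta J^-)=\int_C(\delta\dot J^-\wedge J^+)$. Therefore
$$
\int_C(\dot J\wedge\delta J)=\delta\Big(\tfrac12\langle\nu,(J^+,J^+)\rangle+\tfrac12\langle\bar\nu,(J^-,J^-)\rangle+\sum_a\Big(x_a,\int_C\dot\varpi_a\wedge J^+\Big)\Big).
$$
We evaluate the last term using $J^+=\sum_b\omega_by_b+\partial G$. As $\dot\varpi_a$ is closed,
$$
\int_C\dot\varpi_a\wedge\partial G=-\int_C\dot\varpi_a\wedge\bar\partial G=-\langle\bar\nu,\varpi_a\,\bar\partial G\rangle.
$$
The closed forms $\varpi_a-\varpi_a^+$ and $\dot\omega_b$ have zero $A$-periods, so their wedge product integrates to zero. Differentiating $\int_C\varpi_a\wedge\omega_b=\delta_{ab}$, we then find
$$
\int_C\dot\varpi_a\wedge\omega_b=-\int_C\varpi_a\wedge\dot\omega_b=-\int_C\varpi_a^+\wedge\nu\omega_b=\langle\nu,\varpi_a^+\omega_b\rangle.
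$$
The left side of (\ref{sympl2}) is thus $\delta\big(\langle\nu,H_i^+\rangle+\langle\bar\nu,H_i^-\rangle\big)$. By (\ref{cyc}), $\Theta'(\nu)$ has the announced Hamiltonians.
\hfill\qed

\begin{thebibliography}{BDKSS}

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of algebraic curves, II}, Springer, 2011.

\bibitem[Ber]{Ber} D. Bernard, \emph{On the Wess--Zumino--Witten models on Riemann surfaces}, Nuclear Phys. B 309 (1988), 145--174.

\bibitem[Bez]{Bez} R. Bezrukavnikov, \emph{Koszul DG-algebras arising from configuration spaces}, Geom. Funct. Anal. 4 (1994), 119--135.

\bibitem[BDKSS]{BDKSS} M. Biancotto, E. D'Hoker, A. Kleinschmidt, M. Santagata, O. Schlotterer, \emph{Degenerations of flat connections on Riemann surfaces}, arXiv:2607.05656.

\bibitem[CEE]{CEE} D. Calaque, B. Enriquez, P. Etingof, \emph{Universal KZB equations: the elliptic case}, Progr. Math. 269 (2009), 165--266.

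\bibitem[De]{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[DESZ1]{DESZ1} E. D'Hoker, B. Enriquez, O. Schlotterer, F. Zerbini, \emph{Relating flat connections and polylogarithms on higher genus Riemann surfaces}, arXiv:2501.07640.

\bibitem[DESZ2]{DESZ2} E. D'Hoker, B. Enriquez, O. Schlotterer, F. Zerbini, \emph{Flat connections on moduli spaces I: Local $(1,0)$-extension of the DHS connection}, arXiv:2608.29169.

\bibitem[DHS]{DHS} E. D'Hoker, M. Hidding, O. Schlotterer, \emph{Constructing polylogarithms on higher-genus Riemann surfaces}, arXiv:2306.08644.

\bibitem[DS]{DS} E. D'Hoker, O. Schlotterer, \emph{Single-valued flat connections in several variables on arbitrary Riemann surfaces}, arXiv:2602.01461.

\bibitem[Dr]{Dr} V. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\on{Gal}(\bar{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. 2 (1991), 829--860.

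\bibitem[En]{En} B. Enriquez, \emph{Flat connections on configuration spaces and formality of braid groups of surfaces}, arXiv:1112.0864; published in Adv. Math. 252 (2014), 204--226.

\bibitem[Ha]{Ha} R. Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997), 597--651.

\bibitem[Ic]{Ic} T. Ichikawa, \emph{Higher genus polylogarithms associated with the D'Hoker--Hidding--Schlotterer connection}, arXiv:2610.39382.

\bibitem[Ka]{Ka} N. Kawazumi, \emph{Harmonic Magnus expansion on the universal family of Riemann surfaces}, arXiv:math/0603158.

\bibitem[KK]{KK} N. Kawazumi, Y. Kuno, \emph{The logarithms of Dehn twists}, Quantum Topol. 5 (2014), 347--423.

\bibitem[Ko]{Ko} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem[Kr]{Kr} I. Krichever, \emph{Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations}, Mosc. Math. J. 2 (2002), 717--752.

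\bibitem[LO]{LO} A. Levin, M. Olshanetsky, \emph{Hierarchies of isomonodromic deformations and Hitchin systems}, Amer. Math. Soc. Transl. Ser. 2, 191 (1999), 223--262.

\bibitem[LR]{LR} A. Levin, G. Racinet, \emph{Towards multiple elliptic polylogarithms}, arXiv:math/0703237.

\bibitem[NTU]{NTU} H. Nakamura, N. Takao, R. Ueno, \emph{Some stability properties of Teichm\"uller modular function fields with pro-$l$ weight structures}, Math. Ann. 302 (1995), 197--213.

\bibitem[Ta]{Ta} T. Taniguchi, \emph{The framed version of the universal KZB connection in higher genera}, with an appendix by B. Enriquez and T. Taniguchi, arXiv:2607.04342.

\end{thebibliography}

\end{document}
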